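\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MV}{\mathcal{M}_{\mathcal C}^{\Lambda}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Euclidean Distance Degrees of Multiview Varieties\\ with Arbitrary Anchors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
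We count the complex critical points of the triangulation problem for a point, line or $k$-plane that is constrained to lie on a given variety, called the anchor. The anchor may have any dimension and any singularities. The count is the product of its dual Chern--Mather class with one universal class for each camera. For points, this settles the problem for all numbers and sizes of generic cameras. For lines in $\PP^3$, we settle it for every anchor and any number $m\ge2$ of generic pinhole cameras. We also treat calibrated cameras and cameras with special centers.
\end{abstract}

\section*{Introduction}

Triangulation recovers a world feature from noisy images taken by known cameras. Often something is known about the feature in advance: a point lies on a wall or a cable, or a line passes through a corner. Such knowledge changes the least squares problem to be solved. Its algebraic complexity is measured by the number of complex critical points, the \textit{Euclidean distance degree} (EDD) \cite{DHOST}.

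To model this, let $\mathcal C=(C_1,\ldots,C_m)$ be an arrangement of cameras $C_i:\PP^N\dashrightarrow\PP^{h_i}$, and let $\Lambda\subseteq\Gr(k,\PP^N)$ be an irreducible variety of $k$-planes. The \textit{anchored multiview variety} $\MV$ is the closure of the image of
\begin{equation}\label{eq:map}
\Lambda\dashrightarrow \Gr(k,\PP^{h_1})\times\cdots\times\Gr(k,\PP^{h_m}),\qquad P\mapsto(C_1P,\ldots,C_mP).
\end{equation}
Rydell, Shehu and Torres \cite{RST} introduced two such varieties for pinhole cameras $\PP^3\dashrightarrow\PP^2$. Their anchors are the points on a line and the lines through a point. For generic cameras they proved that the EDDs are
\begin{equation}\label{eq:RST}
3m-2\qquad\text{and}\qquad \tfrac92m^2-\tfrac{19}2m+3\quad(m\ge3).
\end{equation}

Our main contribution extends \eqref{eq:RST} to all anchors, in all dimensions. The anchor enters only through its dual Chern--Mather class $c^\vee(\Lambda)$, which for smooth $\Lambda$ is the total Chern class of the cotangent bundle.

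\begin{theorem*}
Let $\Lambda\subseteq\Gr(k,\PP^N)$ be irreducible, let $\mathcal C$ be generic, and put $r=\sum_i(h_i-k)$. There are classes $\gamma_i$, independent of $\Lambda$ and of the other cameras, such that
\[
\EDD(\MV)=\int c^\vee(\Lambda)\,\gamma_1\cdots\gamma_m\qquad\text{whenever } r>\min(\dim\Lambda,N).
\]
\begin{enumerate}
\item For points, with $H$ the hyperplane class of $\PP^N$,
\[
\gamma_i=\frac1{(1-H)(1-2H)}-\frac{3-2H}{1-2H}\Big(\frac H{1-H}\Big)^{h_i+1}.
\]
In the remaining range $r\le\dim\Lambda$, the EDD is $1$.
\item For lines in $\PP^3$ and pinhole cameras, $\gamma_i=1+3\sigma_1+4\sigma_2+7\sigma_{1,1}+11\sigma_{2,1}$ in the Schubert basis.
\end{enumerate}
\end{theorem*}

In the second case we also find the EDD for every anchor when $m=2,3$. Some lower bound on $r$ is unavoidable, since for small $r$ two anchors with the same Chern--Mather class can have different EDDs. Finally, we relax the genericity of the cameras. The point formula persists for calibrated pinhole cameras, and we find what becomes of \eqref{eq:RST} for arbitrary centers.

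\subsection*{Related work}

\paragraph{Multiview varieties.} Maxim, Rodriguez and Wang \cite{MRW} computed the EDD for $\Lambda=\PP^3$ and pinhole cameras through Euler characteristics, after Harris and Lowengrub \cite{HL} had bounded it using a Chern--Mather class. The method of \cite{MRW} gave \eqref{eq:RST}. Finkel and Rodriguez \cite{FR} used it to obtain $3em-2$ for rational curves of degree $e$ with at worst nodes, and proposed higher-dimensional anchors as a next step. Hrub\'y and Shehu \cite{HS} used it for points on a plane. Line multiview varieties are studied in \cite{BRST}. Duff and Rydell \cite{DR} catalogued the multiview varieties with $N\le3$ and Schubert anchors, and made conjectures on their EDDs from computations. Our results determine the EDD of each of these multiview varieties for all $m\ge2$. We do not treat the resectioning varieties of \cite{DR}.

\paragraph{Characteristic classes.} For a projective variety in general coordinates, the EDD is a sum of polar degrees \cite{DHOST}, and so a combination of Chern--Mather degrees \cite{Al}. An affine analogue for linear objective functions is in \cite{MRWW}. These formulas do not apply here, because coordinates can be changed only in one image at a time. Our substitute uses limits of Lagrangian cycles, a tool due to Ginsburg \cite{Gi} and Sabbah \cite{Sa}, and a form of Broughton's tameness \cite{Br}. The duality that we use for three views of a line is of the kind studied in \cite{IMU}.

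\bigskip

Section~\ref{s:general} defines the classes $\gamma_i$ and states the general theorems. Section~\ref{s:explicit} makes them explicit for points, for lines and for special cameras. Section~\ref{s:conclusion} lists what remains open. The proofs are collected in the Appendix.

\section{Multiview Varieties with Arbitrary Anchors}\label{s:general}

We work over $\CC$. Put $V=\CC^{N+1}$, $W=\Gr(k,\PP^N)$, $a=k+1$ and $b=N-k$. We identify a $k$-plane with an $a$-dimensional subspace $P\subseteq V$, and write $S$ for the tautological subbundle on $W$. An \textit{anchor} is an irreducible closed subvariety $\Lambda\subseteq W$ of dimension $d\ge1$.

A \textit{camera} is a linear surjection $C_i:V\to V_i=\CC^{h_i+1}$ with $k<h_i\le N$, and its \textit{center} is its kernel. We allow any number $m\ge 1$ of cameras. Let $G_i=\Gr(k,\PP^{h_i})$, with universal quotient bundle $Q_i$ and Pl\"ucker hyperplane class $\eta_i$. Set
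\[
G=G_1\times\cdots\times G_m,\qquad R=Q_1\oplus\cdots\oplus Q_m .
\]
Then $R$ has rank $r$, and $G$ has dimension $n=ar$. Pullbacks are usually omitted from the notation.

\subsection{The Euclidean distance problem in a product}

A \textit{patch} on $G_i$ is the complement of a hyperplane in the Pl\"ucker space of $G_i$, together with affine coordinates $z_1,z_2,\ldots$ on it. We fix a patch for each $i$, write $U_i\subseteq G_i$ for the corresponding open set, and put $U=\prod U_i$. For a data point $u_i$, let $f_{u_i}=\sum_j(z_j-u_{ij})^2$ on $U_i$, and let $f_u=\sum_if_{u_i}$ on $U$. For an irreducible $Y\subseteq G$, we define $\EDD(Y)$ as the number of critical points of $f_u$ on the smooth locus of $Y\cap U$, for generic $u$.

If $k=0$ or $h_i=k+1$, then $G_i$ is a projective space. All patches then differ by a change of camera, so the choice is immaterial for generic cameras.

\begin{definition}\label{def:classes}
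Let $\overline\Gamma_{u_i}$ be the closure of the graph of $df_{u_i}$ in the bundle of lines $\rho:\PP(T^*G_i\oplus\OO)\to G_i$, and let $\zeta=c_1(\OO(1))$. The \textnormal{patch class} is
\[
\varepsilon_i=\sum_{j\ge0}\rho_*\big(\zeta^j[\overline\Gamma_{u_i}]\big)\in\CH(G_i),\qquad u_i\text{ generic}.
\]
Let $E_i=\Hom(S,Q_i)$ on $W\times G_i$, and let $p$ be the projection to $W$. The \textnormal{camera class} is
\[
\gamma_i=p_*\left(\frac{c_{\rm top}(E_i)}{c(E_i^\vee)}\,c(T^*G_i)\,\varepsilon_i\right)\in\CH(W).
\]
\end{definition}

We write $\varepsilon=\varepsilon_1\cdots\varepsilon_m$. A patch is \textit{transversal} if $G_i$ is transversal both to the hyperplane at infinity and to the isotropic quadric $\sum z_j^2=0$ inside that hyperplane. This is automatic when $G_i$ is a projective space.

\begin{theorem}\label{thm:product}
Let $Y\subseteq G$ be any irreducible subvariety. For generic $g\in\prod\mathrm{GL}(V_i)$,
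\[
\EDD(gY)=\int_Gc^\vee(Y)\,\varepsilon .
\]
For a transversal patch, $\varepsilon_i=1/\big((1-\eta_i)(1-2\eta_i)\big)$. If transversality fails at only finitely many points, this value of $\varepsilon_i$ is correct up to a multiple of the class of a point.
\end{theorem}

\subsection{The main formula}

Theorem~\ref{thm:product} involves the Chern--Mather class of $\MV$, which can be singular even for smooth $\Lambda$. The next result replaces it by data of the anchor alone.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be an anchor of dimension $d$ and let $\mathcal C$ be generic. Assume one of the following:
\begin{center}
\textnormal{(i)} $r>d$;\qquad \textnormal{(ii)} $r>N$;\qquad \textnormal{(iii)} $r=N$ and $\Lambda\ne W$;\qquad \textnormal{(iv)} $h_i=N$ for some $i$.
\end{center}
Then
\begin{equation}\label{eq:main}
\EDD(\MV)=\int_Wc^\vee(\Lambda)\,\gamma_1\cdots\gamma_m .
\end{equation}
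\end{theorem}

For $\Lambda=W$, the other values of $r$ are covered by a second formula.

\begin{proposition}\label{prop:free}
Let $\Lambda=W$ and let $\mathcal C$ be generic. If $r\le b$, then $\MV=G$. If $b<r\le N$, let $F\to G$ be the Grassmann bundle of $b$-dimensional subspaces of $R$, with universal quotient $Q_F$. Then
\[
\EDD(\MV)=\int_Fc(T^*F)\left(\frac{c_{\rm top}(Q_F)}{c(Q_F^\vee)}\right)^{N+1}\varepsilon .
\]
\end{proposition}

\section{Explicit Formulas}\label{s:explicit}

\subsection{Points}

\begin{theorem}\label{thm:points}
Let $\Lambda\subseteq\PP^N$ be an anchor and let $\mathcal C$ be generic. If $\sum h_i\le d$, then $\EDD(\MV)=1$. Otherwise
\[
\EDD(\MV)=\int_{\PP^N}c^\vee(\Lambda)\prod_{i=1}^m\frac{(1-H)^{h_i}-(3-2H)H^{h_i+1}}{(1-2H)(1-H)^{h_i+1}}.
\]
\end{theorem}

Modulo $H^4$, the factors for $h_i=1,2,3$ are
\[
1+3H+4H^2+5H^3,\qquad 1+3H+7H^2+12H^3,\qquad 1+3H+7H^2+15H^3.
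\]
In the range $\sum h_i>d$ we obtain, for instance, the following.
\begin{itemize}
\item A curve of degree $e$ and geometric genus $g$ gives $3em+2g-2-\kappa$. Here $\kappa$ is the number of zeros, with multiplicity, of the derivative of the normalization map.
\item A smooth surface of degree $e$ in $\PP^3$, seen by pinhole cameras, gives
\[
e\Big(\tfrac92m^2+\big(3e-\tfrac{19}2\big)m+e^2-4e+6\Big).
\]
\item For $\Lambda=\PP^3$ and all $h_i$ equal to $1$, $2$ or $3$, the EDDs are respectively
\[
\tfrac92m^3-\tfrac{39}2m^2+22m-4,\qquad \tfrac92m^3-\tfrac{21}2m^2+8m-4,\qquad \tfrac92m^3-\tfrac{21}2m^2+11m-4 .
\]
\end{itemize}
The case $g=\kappa=0$ of the first item recovers \cite{FR}, and the case $e=1$ of the second recovers \cite{HS}. The middle cubic is that of \cite{MRW}.

\subsection{Lines}

On $W=\Gr(1,\PP^3)$, let $\sigma_1,\sigma_2,\sigma_{1,1},\sigma_{2,1}$ be the classes of the lines meeting a line, through a point, in a plane, and in a pencil.

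Let $\Lambda$ be a hypersurface in $W$. If it is the closure of the set of lines meeting a curve $Z$, or tangent to a surface $Z$, let $\delta(\Lambda)$ be the number of tangent planes of $Z$ that contain a generic line. Otherwise let $\delta(\Lambda)=0$.

\begin{theorem}\label{thm:lines}
Let $\Lambda\subseteq\Gr(1,\PP^3)$ be an anchor and let $\mathcal C$ be a generic arrangement of $m\ge2$ pinhole cameras. Then $\EDD(\MV)$ equals
\[
I_m(\Lambda)=\int_Wc^\vee(\Lambda)\,(1+3\sigma_1+4\sigma_2+7\sigma_{1,1}+11\sigma_{2,1})^m,
\]
with exactly the following exceptions.
\begin{enumerate}
\item If $m=3$ and $\Lambda=W$, the EDD is $56$.
\item If $m=2$ and $\Lambda$ is $W$ or the set of lines through a point, the EDD is $1$.
\item If $m=2$ and $\Lambda$ is a hypersurface of class $e\sigma_1$, the EDD is $I_2(\Lambda)-4e-\delta(\Lambda)$.
\end{enumerate}
\end{theorem}

We have $I_3(W)=57$ and $I_2(W)=-7$, while $I_2=2$ for the lines through a point. So none of the bounds (i)--(iii) in Theorem~\ref{thm:main} can be lowered in general. Nor can a different formula in $c^\vee(\Lambda)$ cover all $r$.

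\begin{proposition}\label{prop:sharp}
There are two smooth rational quartic curves in $\Gr(1,\PP^3)$, hence with equal classes $c^\vee$, whose EDDs for one generic pinhole camera are $7$ and $10$.
\end{proposition}

Table~\ref{tab:lines} evaluates our formulas on Schubert anchors. Its last column uses Theorem~\ref{thm:main}(iv). It is valid for any patch, taken the same in all views, that is transversal outside a finite set. This includes the patch $p_{01}=1$ and a generic affine hyperplane, each with the metric induced by $\sum p_{ij}^2$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llcl@{}}
\toprule
Lines in $\Lambda$ & all $h_i=2$ & for & all $h_i=3$, $m\ge1$\\
\midrule
all & $\frac{27}4m^4-27m^3+\frac{121}4m^2$ & $m\ge4$ & $\frac{27}4m^4-\frac{27}2m^3+\frac{109}4m^2$\\
 & $\qquad{}-13m+6$ & & $\qquad{}+(e_0-\frac{53}2)m+6$\\
meeting a line & $9m^3-21m^2+14m-6$ & $m\ge3$ & $9m^3-12m^2+15m-6$\\
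meeting two skew lines & $9m^2-10m+4$ & $m\ge2$ & $9m^2-7m+4$\\
through a point & $\frac92m^2-\frac{19}2m+3$ & $m\ge3$ & $\frac92m^2-\frac{13}2m+3$\\
\bottomrule
\end{tabular}
\caption{EDDs for lines in $\PP^3$. Here $e_0$ is the EDD of $\Gr(1,\PP^3)$ itself in the chosen patch. It is $10$ for a transversal patch.}
\label{tab:lines}
\end{table}

\subsection{Special cameras}

A \textit{calibrated} camera is a matrix $O\,[\,I\mid -c\,]$ with $O\in\mathrm{SO}_3(\CC)$ and $c\in\CC^3$, used with the standard patch of $\PP^2$. The \textit{absolute conic} is the isotropic conic in the plane at infinity of $\PP^3$. It has no real points.

\begin{theorem}\label{thm:calibrated}
For every anchor $\Lambda\subseteq\PP^3$ other than the absolute conic, Theorem~\ref{thm:points} holds for a generic arrangement of $m\ge2$ calibrated cameras.
\end{theorem}

In the next statement the cameras are arbitrary. As in \cite{RST}, the patches are generic affine planes of $\CC^3$ with the induced metric.

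\begin{theorem}\label{thm:arbitrary}
Let $\mathcal C$ be any arrangement of $m$ pinhole cameras.
\begin{enumerate}
\item If $\Lambda\subseteq\PP^3$ is a line containing no center, then $\EDD(\MV)=3m-2$.
\item Let $\Lambda$ be the set of lines through a point that is not a center. Suppose that exactly $s$ of these lines contain a center, and that they contain the centers of $m_1,\ldots,m_s$ cameras. Then
\[
\EDD(\MV)=\begin{cases}
3m-2&\text{if }s=1,\\
9\sum_{j<l}m_jm_l-6m+4&\text{if $s\ge2$ and the $s$ lines are coplanar},\\
9\sum_{j<l}m_jm_l-6m+s+3&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\section{Conclusion and Future Work}\label{s:conclusion}

The EDD of an anchored multiview variety separates into one factor for the anchor and one for each camera. This gives a complete answer for points in any dimension, and for lines seen by at least two pinhole cameras. Two problems are left open.
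\begin{itemize}
\item For $k\ge1$, a proper anchor and $r\le\min(d,N-1)$, Theorem~\ref{thm:product} still applies, but we have no general expression in terms of $\Lambda$. By Proposition~\ref{prop:sharp}, it would have to involve finer invariants than $c^\vee(\Lambda)$.
\item When a line and several points on it are triangulated together, each camera acts on several factors at once. This action is not transitive, and our transversality argument does not apply.
\end{itemize}

\appendix
\section*{Appendix}

Appendix~\ref{a:prelim} recalls the standard facts that we use. Appendix~\ref{a:product} proves Theorem~\ref{thm:product}, and Appendix~\ref{a:anchored} proves the rest of Section~\ref{s:general}. Appendix~\ref{a:compute} proves the results of Section~\ref{s:explicit}.

\section{Intersection Theory Preliminaries}\label{a:prelim}

Let $Y$ be an irreducible subvariety of a smooth projective variety $G$. Its \textit{Nash blow-up} $\nu:\widehat Y\to Y$ is the closure of the set of pairs $(y,T_yY)$ with $y$ smooth. It carries a tautological bundle $\mathcal T$, with fiber $T$ at $(y,T)$. The \textit{dual Chern--Mather class} is
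\[
c^\vee(Y)=\nu_*\big(c(\mathcal T^\vee)\cap[\widehat Y]\big)\in\CH(G).
\]
The degree of its zero-dimensional part is $(-1)^{\dim Y}$ times the Euler characteristic of $Y$ weighted by the local Euler obstruction \cite{Mac}. The \textit{conormal variety} $N^*Y\subseteq T^*G$ is the closure of the conormal bundle of the smooth locus. We use the following facts.

\begin{enumerate}
\item[(F1)] $Y$ has a finite Whitney stratification. For $(y,T)\in\widehat Y$, the space $T$ contains the tangent space of the stratum through $y$. Hence each covector of $N^*Y$ at $y$ vanishes on that tangent space.
\item[(F2)] An irreducible closed conic Lagrangian subvariety of $T^*G$ is a conormal variety; see \cite{Sa}.
\item[(F3)] If a connected group acts transitively on $G$, a generic translate of one smooth locally closed subvariety is transversal to another \cite{Kl}.
\item[(F4)] Suppose that a section of a vector bundle on an irreducible variety vanishes in the expected codimension. Then the top Chern class is a positive combination of the components of the zero scheme. A component has coefficient $1$ if the variety and the zero scheme are smooth at its generic point \cite[Proposition 14.1]{Fu}.
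\item[(F5)] The Segre class of a cone $\Gamma$ is $\sum_j\rho_*(\zeta^j[\PP(\Gamma\oplus1)])$. It is multiplicative for products of cones \cite[Sections 4.1 and 4.2]{Fu}.
\end{enumerate}

\section{Euclidean Distance Degrees in a Product}\label{a:product}

Let $\Gamma_u=\prod\Gamma_{u_i}\subseteq T^*U$ be the graph of $df_u$. Bars denote closures in $\PP(T^*G\oplus\OO)$. Critical points on $Y$ are points of $\Gamma_u\cap N^*Y$. We show that, after a generic translation of $Y$, taking closures adds no further intersections.

\subsection{The graph of the differential}

\begin{lemma}\label{le:closed}
For generic $u$, the graph $\Gamma_u$ is closed in $T^*G$.
\end{lemma}

\begin{proof}
It suffices to treat one factor, so let $U$ be closed in the patch $\CC^l$. The ED correspondence
\[
\{(z,u)\in U\times\CC^l: df_u|_{T_zU}=0\}
\]
has dimension $l$. Hence its projection to $u$ is proper over a dense open set. Take $u$ in this set.

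Suppose that $z_j\in U$, that $|z_j|\to\infty$, and that $df_u(z_j)$ converges in $T^*G$. Here $|\cdot|$ is the Hermitian norm on $\CC^l$. The Fubini--Study length of a tangent vector $v$ at $z$ is at most $|v|/\sqrt{1+|z|^2}$. So the Hermitian norm of $df_u|_{T_{z_j}U}$ tends to $0$. Extending this functional to $\CC^l$ with the same norm, we write it as $v\mapsto2w_j^Tv$ with $w_j\to0$. Then $(z_j,u+w_j)$ lies in the ED correspondence, which contradicts properness.
\end{proof}

Let $\Gamma_u^0\subseteq T^*G$ be the flat limit of the rescaled graphs $t\Gamma_u$ as $t\to0$. It is a cone of pure dimension $n$.

\begin{lemma}\label{le:cone}
Let $u$ be generic.
\begin{enumerate}
\item $\overline\Gamma_u$ and $\overline{\Gamma^0_u}$ have the same class, and the same points in the hyperplane at infinity $\PP(T^*G)$.
\item $\Gamma_u^0=\prod\Gamma^0_{u_i}$, and $\sum_j\rho_*(\zeta^j[\overline\Gamma_u])=\varepsilon$.
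\item Each irreducible component of $\Gamma_u^0$ is a conormal variety.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1}. Locally on $G$, let $\overline\Gamma_u$ be defined by equations $\Phi(\xi,\xi_0)=0$ that are homogeneous in the fiber coordinates. The closure of the family $t\Gamma_u$ satisfies $\Phi(\xi,t\xi_0)=0$. Thus each of its fibers meets $\{\xi_0=0\}$ in the same set, of dimension less than $n$. The fiber at $t=0$ therefore has no component at infinity, and as a cycle it is $[\overline{\Gamma_u^0}]$.

\textit{2}. A fiber product of flat families is flat, which gives the first claim. The second follows from (F5) and part~\textit{1}, applied to $G$ and to each $G_i$.

\textit{3}. Normalize the closure of the family in $T^*G\times\CC$, and let $\omega$ be the pullback of the symplectic form. Each $t\Gamma_u$ is Lagrangian, so $\omega\wedge dt=0$. At a generic point of a component of $\{t=0\}$ the normalization is smooth, and $t$ is a power of a local analytic coordinate $\tau$. Then $\omega\wedge d\tau=0$, so $\omega$ restricts to zero on $\{\tau=0\}$. Since normalization is finite, each component of $\Gamma^0_u$ is Lagrangian. Now use (F2).
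\end{proof}

For an $n$-cycle $Z$ on $\PP(T^*G\oplus\OO)$, put $\langle Z\rangle=\int[Z][\overline\Gamma_u]$ with $u$ generic. For $Y\subseteq G$, we abbreviate $\langle\overline{N^*Y}\rangle$ to $\langle Y\rangle$. The group $\prod\mathrm{GL}(V_i)$ is connected, so $\langle gY\rangle=\langle Y\rangle$.

\begin{lemma}\label{le:count}
If $N^*Y\cap\Gamma_u^0$ lies in the zero section for generic $u$, then $\EDD(Y)=\langle Y\rangle$. For every $Y$, a generic translate $gY$ satisfies this hypothesis.
\end{lemma}

\begin{proof}
By Lemmas~\ref{le:closed} and~\ref{le:cone}, the hypothesis gives $\overline{N^*Y}\cap\overline\Gamma_u=N^*Y\cap\Gamma_u$. The map $(z,u)\mapsto df_u(z)$ is a submersion onto $T^*U$. So for generic $u$ the graph is transversal to the conormal bundle of the smooth locus. It also misses the rest of $N^*Y$, which has dimension less than $n$. This proves the first claim.

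For the second, fix a generic $u$ and write the components of $\Gamma_u^0$ as $N^*Z_j$. By (F3), for generic $g$ all Whitney strata of $gY$ are transversal to all those of each $Z_j$. By (F1), a covector in $N^*(gY)\cap N^*Z_j$ is then zero. The pairs $(g,u)$ with this property form a dense constructible set. So the property holds for generic $g$ and then generic $u$.
\end{proof}

\subsection{Models}

A \textit{model} of a $d$-dimensional irreducible $Y\subseteq G$ consists of
\begin{itemize}
\item an irreducible projective variety $M$ with a birational morphism $\pi:M\to Y$;
\item a rank $d$ bundle $K$ on $M$, with a map $\varphi:K\to\pi^*TG$ that is generically an isomorphism onto the tangent space of $Y$.
\end{itemize}
Let $D_j\subseteq M$ be the locus where $\dim\ker\varphi=j$. We call the model \textit{good} if $\dim D_j<d-j$ for all nonempty $D_j$ with $j\ge1$. Let $\NN\subseteq\PP(\pi^*T^*G\oplus\OO)$ be the zero scheme of the composition $\OO(-1)\to\pi^*T^*G\to K^\vee$.

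\begin{lemma}\label{le:model}
Suppose that $\dim D_j\le d-j$ for all $j$. Then
\[
\int_Mc(K^\vee)\,\varepsilon=\langle Y\rangle+\sum_Z\mu_Z\langle\pi_*Z\rangle .
\]
Here $Z$ runs over the components of $\NN$ that lie over the $(d-j)$-dimensional components of $D_j$, for $j\ge1$. The integer $\mu_Z$ is $1$ if $M$ and $\NN$ are smooth at the generic point of $Z$. For a good model the sum is empty.
\end{lemma}

\begin{proof}
The fibers of $\NN$ over $D_j$ are projective spaces of dimension $n-d+j$. So $\NN$ has the expected dimension $n$. Its components are the $Z$ above and one more, lying over $D_0$. The latter is generically reduced and maps birationally onto $\overline{N^*Y}$. By (F4), the right-hand side is the degree of $c_d(K^\vee\otimes\OO(1))\cdot\pi^*[\overline\Gamma_u]$. Expand this Chern class as $\sum_jc_{d-j}(K^\vee)\zeta^j$ and apply Lemma~\ref{le:cone}.2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
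The Nash blow-up with $K=\mathcal T$ is a good model. So the first claim follows from Lemmas~\ref{le:count} and~\ref{le:model}.

Take a transversal patch. Near a point at infinity write $f_{u_i}=w/t^2$, where $t$ defines the hyperplane at infinity and $w|_{t=0}$ defines the isotropic quadric. The graph is given by the section
\begin{equation}\label{eq:section}
(t\,dw-2w\,dt,\ t^3)
\end{equation}
of $(T^*G_i\oplus\OO)\otimes\OO(3\eta_i)$. By transversality, its zero scheme is the complete intersection $\{t=w=0\}$. Hence $\overline\Gamma_{u_i}$ is the blow-up of this scheme, and $\zeta=3\eta_i-D$ on it, where $D$ is the exceptional divisor. The strict transforms of $\{t=0\}$ and $\{w=0\}$ are disjoint, so
\[
0=(\eta_i-D)(2\eta_i-D)=(\zeta-2\eta_i)(\zeta-\eta_i).
\]
Together with $\rho_*1=1$ and $\rho_*\zeta=3\eta_i$, this recursion gives $\varepsilon_i=1/((1-\eta_i)(1-2\eta_i))$.

If transversality fails on a finite set, the computation is valid on the complement of that set. This determines $\varepsilon_i$ up to a zero-cycle.
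\end{proof}

\section{Anchored Multiview Varieties}\label{a:anchored}

\subsection{The incidence variety}

Let $\mathbb A=\bigoplus\Hom(V,V_i)$ and $E=\bigoplus E_i=\Hom(S,R)$, a bundle of rank $n$. Each $\mathcal C\in\mathbb A$ gives a map $V\to R$ on $G$, and hence a section of $E$ on $W\times G$. These sections generate $E$. Therefore
\[
\mathcal I=\{(P,T,x,\mathcal C)\in\widehat\Lambda\times G\times\mathbb A:\ C_iP\subseteq x_i\text{ for all }i\}
\]
is a vector bundle over $\widehat\Lambda\times G$. It is irreducible of dimension $d+\dim\mathbb A$. At a point of $\mathcal I$, the cameras induce a linear map
\[
A:V/P\to R_x=\textstyle\bigoplus V_i/x_i .
\]
For fixed $(P,T,x)$, the assignment $\mathcal C\mapsto A$ is linear and surjective. It remains surjective if the restrictions $C_i|_P$ are also prescribed.

Let $M$ be the fiber of $\mathcal I$ over a generic $\mathcal C$, with projection $\pi:M\to G$. We use the following dimension count repeatedly:
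\begin{equation}\label{eq:count}
\text{a constructible set of codimension $c$ in $\mathcal I$ meets $M$ in dimension at most $d-c$.}
\end{equation}
Let $M^\circ\subseteq M$ be the open set where $P$ is a smooth point of $\Lambda$ and meets no center. As a scheme, it is the graph of \eqref{eq:map} over such $P$.

\begin{lemma}\label{le:incidence}
$M$ is irreducible of dimension $d$, and $\pi(M)=\MV$. There is a rank $d$ bundle $K$ on $M$, with a map $\varphi:K\to\pi^*TG$ that equals $d\pi$ on $M^\circ$, such that
\[
\ker\varphi=\{\tau\in T\subseteq\Hom(P,V/P):A\tau=0\},\qquad
\int_Mc(K^\vee)\,\varepsilon=\int_Wc^\vee(\Lambda)\,\gamma_1\cdots\gamma_m .
\]
If $r\ge b$ or $r>d$, then $\pi$ is birational onto $\MV$.
\end{lemma}

\begin{proof}
Each component of $M$ has dimension at least $d$, since $M$ is locally cut out by $n$ equations. By \eqref{eq:count}, $\dim(M\setminus M^\circ)<d$. So $M$ is the closure of $M^\circ$, which gives the first sentence. By (F4), $[M]=c_n(E)\cap[\widehat\Lambda\times G]$. From now on $M$ has its reduced structure.

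The derivative of the section of $E$ at its zeros gives a map $\mathcal T\oplus TG\to E$ on $M$. On $\mathcal T$ it is $\tau\mapsto A\tau$. Since $\mathbb A$ generates $E$, the generic section is transversal to zero on $\Sigma\times G$ for each Whitney stratum $\Sigma$ of $\Lambda$. By (F1), the map is therefore surjective everywhere on $M$. Let $K$ be its kernel and $\varphi$ the projection to $TG$. Then $\ker\varphi$ is as stated, and
\[
\int_Mc(K^\vee)\,\varepsilon=\int_{\widehat\Lambda\times G}c(\mathcal T^\vee)\prod_{i=1}^m\frac{c_{\rm top}(E_i)}{c(E_i^\vee)}\,c(T^*G_i)\,\varepsilon_i .
\]
Pushing forward to $W$ gives the required equality.

It remains to show that $x$ determines $P$ at a generic point of $\mathcal I$. If $r\ge b$, a generic $A$ is injective, so $P$ is the kernel of $V\to R_x$. Let $r>d$. Each $P'\ne P$ has nonzero image in $V/P$, so vanishing on $P'$ imposes at least $r$ linear conditions on $A$. Hence a generic $A$ vanishes on no such $P'\in\Lambda$.
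\end{proof}

\subsection{Degeneracy loci}

\begin{lemma}\label{le:linear}
Let $P,Q,R$ be vector spaces of dimensions $a,b,r$, and let $T\subseteq\Hom(P,Q)$ be a subspace of dimension $d$. Assume that $r>d$, or $r\ge a+b$, or $r=a+b-1$ and $d<ab$. Then for each $j\ge1$, the set
\[
\big\{A\in\Hom(Q,R):\ \dim\{\tau\in T:A\tau=0\}=j\big\}
\]
has codimension greater than $j$.
\end{lemma}

\begin{proof}
For such an $A$, let $J=\{\tau\in T:A\tau=0\}$. Let $B\subseteq Q$ be the sum of the images of the elements of $J$, and put $q=\dim B\ge1$. Then $A|_B=0$ and $J=T\cap\Hom(P,B)$, so $j\le aq$. Fix $q$, and let $\mathcal B$ be the constructible set of all subspaces $B$ that occur. The corresponding maps $A$ form a set of codimension at least $qr-\dim\mathcal B$.

Consider the tuples in $T^q$ whose images span a member of $\mathcal B$. Those that span a given $B$ form an open subset of $(T\cap\Hom(P,B))^q$. This subset is nonempty, since we can choose elements one at a time, enlarging the span until it is $B$. So it has dimension $qj$, and $\dim\mathcal B\le q(d-j)$. If $r>d$, the codimension is thus at least $q(r-d+j)>j$.

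We also have $\dim\mathcal B\le q(b-q)$. If $r\ge a+b-1$, the codimension is thus at least
\[
q(r-b+q)\ge q(a+q-1)\ge qa\ge j .
\]
It can equal $j$ only if $r=a+b-1$, $q=1$, $j=a$, and $\mathcal B$ is dense in $\PP(Q)$. In that case $T$ contains $\Hom(P,B)$ for a dense set of lines $B$, so $d=ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each hypothesis implies $r>d$ or $r\ge b$, so Lemma~\ref{le:incidence} provides a model of $\MV$. Note that $a+b=N+1$ and $\dim W=ab$. In cases (i)--(iii), the model is good by Lemma~\ref{le:linear} and \eqref{eq:count}. In case (iv), $A$ is injective everywhere on $M$, so it is good again. By Lemma~\ref{le:model}, the right-hand side of \eqref{eq:main} is $\langle\MV\rangle$.

By Lemma~\ref{le:count}, this number is the EDD of $g\MV=\mathcal M^\Lambda_{g\mathcal C}$ for generic $g$. The EDD is a constructible function of the cameras, and $g\mathcal C$ is generic when $\mathcal C$ and $g$ are.
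\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
By Lemma~\ref{le:incidence}, $\MV$ is the set of $x$ at which $V\to R_x$ has rank at most $b$. This settles the case $r\le b$.

For $b<r\le N$, let $M'\subseteq F$ be the zero locus of $V\to Q_F$. It consists of the pairs $(x,B)$ such that $V$ maps into $B\subseteq R_x$. The cameras generate $\Hom(V,Q_F)$, so $M'$ is smooth, with normal bundle $Q_F^{\oplus(N+1)}$. As in \eqref{eq:count}, the locus where $V\to B$ has corank $q$ has codimension at least $q(a+q)$ in $M'$. The locus $q=0$ is therefore dense. It is isomorphic to an open subset of $\MV$, so $(M',TM')$ is a model.

At a point of corank $q$, the kernel of the differential of $M'\to G$ is $\Hom(B/\im V,R_x/B)$. Its dimension is $q(r-b)$. For $q\ge1$ this is less than $q(a+q)$, because $r-b<a$. So the model is good, and we conclude as in the previous proof.
\end{proof}

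\section{Computation of the Explicit Degrees}\label{a:compute}

\subsection{Points}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Here $r=\sum h_i$. If $r\le d$, the kernel of $V\to R_x$ meets $\Lambda$ in $\PP^N$ for every $x$. By Lemma~\ref{le:incidence}, $\MV=G$, whose EDD is $1$.

For $r>d$ we apply Theorem~\ref{thm:main} and compute $\gamma=\gamma_i$. Write $h=h_i$ and $\eta=\eta_i$. The exact sequence $0\to\OO(H-\eta)\to\OO(H)^{h+1}\to E_i\to0$ gives
\[
c_h(E_i)=\sum_{j=0}^h\eta^jH^{h-j},\qquad \frac1{c(E_i^\vee)}=\frac{1-H+\eta}{(1-H)^{h+1}} .
\]
So $p_*(\eta^lc_h(E_i))=H^l$ for $l\le h$, while $\eta^{h+1}=0$. Next, $c(T^*\PP^h)\,\varepsilon_i=\beta(\eta)$, where
\[
\beta(t)=\frac{(1-t)^h}{1-2t}=\sum_l\beta_lt^l,\qquad \beta_l=2^{l-h}\quad\text{for }l\ge h .
\]
Let $\beta_{\le h}$ be the truncation of $\beta(H)$ at degree $h$. Then
\[
(1-H)^{h+1}\gamma=(1-H)\beta_{\le h}+H(\beta_{\le h}-H^h)=\beta(H)-\frac{2H^{h+1}}{1-2H}-H^{h+1}.
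\]
This is the stated factor.
\end{proof}

The examples after the theorem use $c^\vee=[\Lambda]+(2g-2-\kappa)\,\pt$ for a curve, $c^\vee=eH(1-H)^4/(1-eH)$ for a smooth surface, and $c^\vee(\PP^N)=(1-H)^{N+1}$.

\subsection{Lines}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
\textit{The camera class.} Here $G_i\cong\PP^2$, $Q_i=\OO(\eta)$ and $c(T^*G_i)\varepsilon_i=1+\eta^2$. Let $\alpha,\beta$ be the Chern roots of $S^\vee$, and put $\bar\alpha=1/(1-\alpha)$ and $\bar\beta=1/(1-\beta)$. Then $\gamma$ is the coefficient of $\eta^2$ in
\[
(1+\eta^2)\,\frac{\alpha+\eta}{1-\alpha-\eta}\cdot\frac{\beta+\eta}{1-\beta-\eta}.
\]
That is,
\begin{align*}
\gamma&=(\bar\alpha-1)(\bar\beta-1)+\bar\alpha^2\bar\beta^2+\bar\alpha^3(\bar\beta-1)+\bar\beta^3(\bar\alpha-1)\\
&=1+3s_1+(4s_2+7s_{1,1})+(5s_3+11s_{2,1})+(6s_4+16s_{3,1}),
\end{align*}
in terms of Schur polynomials in $\alpha,\beta$. On $W$ we have $s_3=s_4=s_{3,1}=0$, and the others are the Schubert classes. So Theorem~\ref{thm:main} gives the value $I_m(\Lambda)$ for $m\ge4$, for $m=3$ and $\Lambda\neq W$, and for $m=2$ and $d=1$.

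\smallskip
\textit{The case $m=3$, $\Lambda=W$.} The variety $\MV$ consists of the triples of image lines $\ell_i\in\PP(V_i^*)$ for which the forms $C_i^T\ell_i$ are linearly dependent. The kernel $V'$ of $\bigoplus V_i^*\to V^*$ is a generic $5$-dimensional subspace. The projections $V'\to V_i^*$ are therefore three generic cameras $\PP^4\dashrightarrow\PP^2$. Their point multiview variety lies in $\MV$. Both are irreducible of dimension $4$, so they coincide. By Theorem~\ref{thm:points}, the EDD is the coefficient of $H^4$ in
\[
(1-H)^5(1+3H+7H^2+12H^3+18H^4)^3,
\]
which is $606-5\cdot189+10\cdot48-10\cdot9+5=56$.

\smallskip
From now on $m=2$. For the two anchors in item 2, $\MV$ is $\PP^2\times\PP^2$ or a product of two generic lines, so the EDD is $1$. In general $r=b=2$, so Lemma~\ref{le:incidence} gives a model. The map $A$ is a $2\times2$ matrix, and it is nonzero on $M$ because the cameras are surjective. If $A$ is invertible, then $\ker\varphi=0$. If its kernel is a line $B$, then $\ker\varphi=T\cap\Hom(P,B)$. Being singular is one condition on $A$, and vanishing on a given $B$ is two conditions.

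\smallskip
\textit{The case $d=2$.} We have $T=\Hom(P,B)$ for at most one $B$. So for every $T$, the condition $\dim\ker\varphi=j$ has codimension at least $j$ in the space of maps $A$. If $T$ contains an invertible map, then it contains at most two rank one maps up to scale, and the codimension exceeds $j$ for $j\ge1$. Hence, by \eqref{eq:count}, the model is good if the generic tangent plane of $\Lambda$ contains an invertible map.

Otherwise, the maps in the generic tangent plane have a common kernel $y(P)$ or a common image. In the first case, the derivative of $y$ points along $P$. If $y$ were not constant, it would trace a curve with tangent lines $P$, contradicting $d=2$. So $\Lambda$ is the set of lines through a point. In the second case, dually, $\Lambda$ is the set of lines in a plane $\Pi$. A generic camera is injective on $\Pi$. Then $A$ is injective on $\Pi/P$ everywhere on $M$, and the model is good.

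\smallskip
\textit{The case $d=3$.} Write $T=\theta^\perp$ under the trace pairing, with $0\ne\theta\in\Hom(V/P,P)$. Then $D_1$ is the locus where $A$ has rank one and $\theta(\ker A)\ne0$, and $D_2$ is the locus where $\ker A=\ker\theta\neq0$. By \eqref{eq:count}, $\dim D_j\le3-j$. Moreover, the components of dimension $3-j$ meet $M^\circ$, and they lie generically over any dense open subset of $\Lambda$ fixed in advance. We show that the sum in Lemma~\ref{le:model} is $4e+\delta(\Lambda)$.

On $M^\circ$, identify $x_i$ with $P$ through $C_i$. A covector of $G$ is then a map $\xi:R_x\to P$, and the affine part of $\NN$ is defined by $\xi A\in\CC\theta$.
\begin{itemize}
\item Over $D_1$ this means $\xi A=0$. A generic solution $\xi$ has rank one, with $\im\xi\ne\theta(\ker A)$. The derivative of $(\xi,A)\mapsto\xi A$ has image $\{\psi:\psi(\ker A)\subseteq\im\xi\}$. This is a hyperplane that does not contain $\theta$.
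\item Over $D_2$ it means $\xi(\im A)\subseteq\im\theta$. A generic solution $\xi$ is invertible, so the derivative is surjective.
\end{itemize}
In both cases, $(\xi,A)\mapsto\xi A\bmod\theta$ is a submersion at these points. So the total space of the family of schemes $\NN$ over $\mathbb A$ is smooth there. By generic smoothness, so is $\NN$. Thus all $\mu_Z$ equal $1$.

Next we find the images of these components. The map $A$ has rank one exactly when the two back-projected planes coincide. Their common value $\Pi$ then contains the centers $c_1,c_2$. The pencil of such planes gives a smooth rational curve $\Delta\subseteq G$ of bidegree $(1,1)$. By Theorem~\ref{thm:product}, $\langle\Delta\rangle=3+3-2=4$. After trivializing $V/\Pi$, a covector of $G$ at $\Pi\in\Delta$ is a pair
\[
(\xi_1,\xi_2)\in\Pi/c_1\oplus\Pi/c_2 .
\]
It is conormal to $\Delta$ if and only if $\xi_1+\xi_2=0$ in $\Pi/(c_1+c_2)$. Equivalently, it is the class of $(v,-v)$ for some $v\in\Pi$, and this $v$ is unique. For a line $P\subseteq\Pi$ missing the centers, let $v_i\in P$ be the lift of $\xi_i$. Then $\xi A$ is the map $V/P\to V/\Pi\to P$ given by the vector $v_1+v_2$.

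Over $D_1$ the condition is $v_1+v_2=0$. It says that the covector is conormal to $\Delta$ and that $v\in P$. For generic centers and a generic conormal vector, the lines through $v$ in $\Pi$ form a generic pencil. This pencil meets $\Lambda$ transversally in $e$ smooth points, which miss the centers. By transversality they give points of $D_1$. So the components over $D_1$ push forward to $e\,[\overline{N^*\Delta}]$, and they contribute $4e$.

The locus $D_2$ contributes only if $\theta$ has rank one at the generic point of $\Lambda$. Such hypersurfaces are called coisotropic. By \cite[Chapter 4, Theorem 3.14]{GKZ}, they are exactly the hypersurfaces swept out by the pencils $\{P:y\subseteq P\subseteq\Pi\}$, where $\Pi$ is a tangent plane at $y$ of a fixed irreducible curve or surface. As $y$ moves tangentially to $\Pi$, we have $\im\theta=y$ and $\ker\theta=\Pi/P$ at a generic point. The one-dimensional components of $D_2$ thus correspond to the $\delta(\Lambda)$ pencils with $c_1,c_2\subseteq\Pi$. Each such $\Pi$ is a generic tangent plane, so it determines $y$ by biduality.

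For each of these pencils, $y,c_1,c_2$ is a basis of $\Pi$. Write $P=\mathrm{span}\{y,\,t_1c_1+t_2c_2\}$. Modulo $y$, write $\xi_1=\lambda_1c_2$ and $\xi_2=\lambda_2c_1$. Then
\[
v_1+v_2\equiv(\lambda_1/t_2+\lambda_2/t_1)(t_1c_1+t_2c_2)\pmod y .
\]
The condition $v_1+v_2\in y$ becomes $\lambda_1t_1+\lambda_2t_2=0$. For a generic covector it has exactly one solution $P$. So each of these components maps birationally onto the closed conormal variety of a point, and contributes $\langle\pt\rangle=1$.
\end{proof}

For the four anchors of Table~\ref{tab:lines}, the classes $c^\vee(\Lambda)$ are
\begin{gather*}
1-4\sigma_1+7\sigma_1^2-6\sigma_1^3+6\,\pt,\qquad \sigma_1-3\sigma_1^2+4\sigma_1^3-6\,\pt,\\
\sigma_1^2-2\sigma_1^3+4\,\pt,\qquad \sigma_2-3\sigma_{2,1}+3\,\pt .
\end{gather*}
They follow from adjunction in $\PP^5$, except for the last term of the second class. That anchor is the cone over $\PP^1\times\PP^1$. Its smooth locus has Euler characteristic $4$, and its vertex has Euler obstruction $2$.

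To check the two patches named before the table, choose coordinates $(v,w)\in\CC^3\oplus\CC^3$ in which the Pl\"ucker quadric is $v^Tv-w^Tw$ and $\sum p_{ij}^2=v^Tv+w^Tw$. The intersection of these quadrics is singular along two conics. So for a generic hyperplane, transversality fails at four points. The form $p_{01}$ may be taken proportional to $v_1+w_1$. For it, transversality fails at four points of these conics and at the point where the hyperplane is tangent to $W$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The tangent lines of a twisted cubic form a rational normal quartic. Their images form the dual of a nodal plane cubic, which is a rational quartic with three cusps. By Theorem~\ref{thm:product}, the EDD is $12-2-3=7$.

Now take a smooth curve of bidegree $(1,3)$ on the quadric surface of lines meeting two skew lines. Its generic tangent vector is an invertible map $P\to V/P$, so $D_1$ is empty by \eqref{eq:count}. Each of its lines meets only finitely many of the others. So a generic plane through one of them contains no other, and $\pi$ is birational. The model of Lemma~\ref{le:incidence} is thus good, and the EDD is $12-2=10$.
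\end{proof}

\subsection{Special cameras}

\begin{proof}[Proof of Theorem~\ref{thm:calibrated}]
A generic calibrated arrangement has generic centers. So it differs from a generic arrangement by an element of $\prod\mathrm{GL}(V_i)$, and it has the same good model and the same number $\langle\MV\rangle$. It remains to check the hypothesis of Lemma~\ref{le:count}.

Let $\xi=(\xi_i)$ lie in $N^*\MV\cap\Gamma_u^0$. It vanishes on $\varphi(K)$ at some $(y,T,x)\in M$. By \eqref{eq:section}, a nonzero $\xi_i$ is either conormal to the line at infinity or based at one of its two isotropic points. The back-projection of this line is a generic plane $\Pi_i$. The back-projection of each isotropic point is a generic line meeting the absolute conic, which we call an \textit{isotropic ray}. The data of different cameras are independent.

If $y$ is the center of camera $i$, then $\Lambda=\PP^3$ and $y\notin\Pi_j$ for $j\ne i$. So $\xi_j=0$ for $j\neq i$. Since $K\to TG_i$ is surjective there, also $\xi_i=0$.

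Otherwise, let $\theta_i$ be the pullback of $\xi_i$ to $T_y\PP^3$. Then $\sum\theta_i$ vanishes on $T$, and we must show that every $\theta_i$ is zero. If $y$ is on no isotropic ray, this follows from (F1), since generic planes are jointly transversal to the strata of $\Lambda$. So let $y$ lie on an isotropic ray $\ell$ of camera $i$. Then $\theta_i$ vanishes along $\ell$, and $y$ is on no isotropic ray of another camera.
\begin{itemize}
\item If $\Lambda$ is a curve, then $\ell$ misses it, since it is not the absolute conic. This case does not occur.
\item If $\Lambda$ is a surface, then $\ell\cap\Lambda$ is finite, so $\theta_j=0$ for $j\ne i$. If $\theta_i\ne0$, then $\ell$ is tangent to $T$. But the lines that meet the conic, are not at infinity, and are tangent to some $(y,T)\in\widehat\Lambda$ form a family of dimension at most $2$. Indeed, there are finitely many for each $(y,T)$ with $y$ off the conic, and a pencil for each remaining $(y,T)$. The remaining pairs form at most a curve. As $\ell$ is generic in a family of dimension $3$, we get $\theta_i=0$.
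\item If $\Lambda=\PP^3$, then $y$ lies on at most one $\Pi_j$ with $j\ne i$, and $\ell$ is transversal to it. So $\theta_i+\theta_j=0$ forces $\theta_i=\theta_j=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
In both parts $\MV$ lies in a product of $m$ lines. As in \cite{RST}, orthogonal projection of the data reduces the problem to one in $(\PP^1)^m$. A generic patch induces on each line an arc length coordinate with generic pole and generic scale. Shifting these coordinates does not change the EDD. So by Lemma~\ref{le:count} the EDD is $\langle Y\rangle$, where $Y\subseteq(\PP^1)^m$ is the reduced problem's variety and $\varepsilon=\prod(1+3\eta_i)$.

In part \textit{1}, and in part \textit{2} with $s=1$, the curve $Y\cong\PP^1$ maps isomorphically to each factor. This gives $3m-2$.

Let $s\ge2$. The cameras are projections of $\Lambda\cong\PP^2$ from $s$ distinct points. The blow-up $M$ at these points, with $K=TM$, is a model. On $M$ we have $c_2(T^*M)=3+s$ and $c_1(T^*M)\eta_i=-2$. The product $\eta_i\eta_l$ is $0$ if the two cameras project from the same point, and $1$ otherwise. Hence
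\[
\int_Mc(T^*M)\,\varepsilon=3+s-6m+9\sum_{j<l}m_jm_l .
\]
Two projections from distinct points give an immersion away from the strict transform of the line joining them. So the model is good unless the $s$ points are collinear, that is, unless the $s$ lines are coplanar.

In the collinear case, $D_1$ is the strict transform of the common line, and $D_2$ is empty. Choose affine coordinates $(v,w)$ in which the points are $(a_j,0)$. Up to coordinates on the factors, the projections are $w/(v-a_j)$. Let $\xi'_j$ be the sum of the $\xi_i$ over the cameras projecting from the $j$-th point, and put $\psi(v)=\sum_j\xi_j'/(v-a_j)$. Then $\NN$ is locally defined by $\psi(v)=w\,\psi'(v)=0$. For generic $\xi$, the function $\psi$ has $s-1$ zeros, all simple. So the component over $D_1$ is generically reduced, and it has degree $s-1$ over the conormal variety of a point. By Lemma~\ref{le:model}, $\langle Y\rangle$ is the number above minus $s-1$.
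\end{proof}

\end{document}
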